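# Condensation and Order Parameter at the Edge of a Trapped Bose Gas of Arbitrary Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** By comparing the exact many-body ground state with states in which one atom is added, removed or displaced, we prove that the boundary layer of a trapped Bose gas is completely condensed, with the Painlevé II profile predicted by Gross-Pitaevskii theory as its order parameter. The scattering length must be small compared with the thickness of the layer, but the interior of the cloud need not be dilute, and hard spheres are allowed. We also obtain the exact kinetic energy of the layer. Its logarithmic term is reduced by a factor fixed by two-body scattering, which vanishes for hard spheres.

---

The density of a trapped Bose gas falls to zero across a thin layer at the edge of the cloud. Dalfovo, Pitaevskii and Stringari [1] described this layer using the Gross-Pitaevskii (GP) equation. If $a$ is the scattering length and $F$ the confining force at a point where the trap potential equals the chemical potential $\mu$, their order parameter is

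$$\psi_{GP}=\frac{\phi(\xi)}{d\,(8\pi a)^{1/2}},\qquad d=\Big(\frac{\hbar^2}{2mF}\Big)^{1/3}.\tag{1}$$

Here $\xi d$ is the outward distance from that point, and $\phi$ is the positive solution [2] of

$$\phi''=(\xi+\phi^2)\phi,\qquad \phi(+\infty)=0,\qquad \phi\simeq\sqrt{-\xi}\quad(\xi\to-\infty).\tag{2}$$

They deduced a logarithmic law for the kinetic energy. These results have been refined [3], and proved within GP theory for harmonic traps [4] and for nonradial planar traps [5].

The aim of this work is to derive (1), and the energy of the layer, from the many-body Schrödinger equation. GP theory and complete condensation are known to be exact in the limit where the healing length remains comparable to the size of the cloud [6,7], but no thin layer forms there. For larger dilute clouds the Thomas-Fermi density has been derived on the scale of the radius $R$ [8], which does not resolve $d$. Condensation on larger scales has been established for the homogeneous dilute gas [9]. None of these results determines the boundary profile. At fixed $a$ and $\mu$, the energy of the layer grows like $R$ and that of the cloud like $R^3$, so even the best known expansions of the total energy are far too coarse. We therefore use only local arguments. The physical expectation that a dilute surface can be fully condensed when the bulk is not goes back to Griffin and Stringari [10].

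Let us measure lengths from the chosen boundary point in units of $d$, writing $x=(\xi,x_\perp)\in\mathbb R^3$, and energies in units of $Fd=\hbar^2/2md^2$. The Hamiltonian of $M$ atoms, with $\mu M$ subtracted, is

$$H_M=\sum_{i=1}^M\big[-\Delta_i+W(x_i)\big]+\sum_{i<j}v_h(x_i-x_j),\tag{3}$$

where $W=(V_{ext}-\mu)/Fd$, $h=a/d$ and $v_h(x)=h^{-2}v(x/h)$. The fixed potential $v\ge0$ is radial, has finite range and has scattering length 1. It may be infinite on a ball centered at the origin (a hard core) and is bounded elsewhere. We assume $v\ge c_0$ for $|x|<c_0$, for some $c_0>0$. Each $W$ is locally bounded and bounded below. We consider any sequence of systems for which

$$h\to0,\qquad W(x)\to\xi\quad\text{uniformly on bounded sets}.\tag{4}$$

Let $E_M$ be the bosonic ground state energy of (3), and let $\Psi$ be a real normalized ground state with $N$ atoms. That $\mu$ is its chemical potential is expressed by

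$$E_M\ge E_N-\omega\quad(N-3\le M\le N+1,\ M\geq 0),\qquad 0\le\omega\to0.\tag{5}$$

This holds with $\omega=0$ for the grand canonical ground state, where $N$ minimizes $E_M$. Such a state exists for every $\mu$ if $V_{ext}\to\infty$ at infinity, as one sees by applying (9) below in unit cubes.

With $X$ denoting the other $N-1$ positions, the one-body density matrix and the kinetic and interaction energy densities are

$$\gamma(x,x')=N\!\int\!\Psi(x,X)\Psi(x',X)\,dX,$$
$$e_{kin}=N\!\int\!|\nabla_x\Psi|^2dX,\qquad e_{int}=\frac N2\!\int\!\sum_jv_h(x-x_j)\Psi^2dX .$$

We shall prove that (4) and (5) imply, for every ball $B$,

$$\mathrm{Tr}\,\Big|\,1_B\big(8\pi h\,\gamma-|\phi\rangle\langle\phi|\big)1_B\Big|\to0,\tag{6}$$

and, in the sense of weak convergence of measures on bounded sets,

$$8\pi h\,e_{kin}\to\phi'^2+\frac s2\,\phi^4,\qquad 8\pi h\,e_{int}\to\frac{1-s}2\,\phi^4 .\tag{7}$$

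Here $s=(4\pi)^{-1}\int|\nabla f_0|^2\in(0,1]$, where $f_0$ solves $-2\Delta f_0+vf_0=0$ with $f_0(\infty)=1$. The ball contains of order $d/a$ atoms, and (6) says that all but a vanishing fraction of them occupy the orbital (1). The division of the $\phi^4$ term in (7) has the form known for the total energies in the GP limit [7,11].

The proof first bounds the local density, then derives three inequalities for any limit of $\gamma$, and finally shows that they admit only one solution. The constants $C,c>0$ never depend on $h$. They may depend on $v$, on the test functions and on the bounded region considered.

Let $Q_M$ be the bilinear form of $H_M-E_N$ on $H^1$ functions of finite potential energy, with no symmetry imposed. These functions vanish inside the hard cores. Replacing a function $T$ by the root mean square of its permutations makes it symmetric, preserves its norm and does not raise its energy. Hence, for $M$ as in (5),

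$$Q_M(T,T)\ge-\omega\|T\|^2,\qquad Q_N(T,T)\ge0,\qquad Q_N(T,\Psi)=0.\tag{8}$$

We regard

$$\psi(x)=(8\pi hN)^{1/2}\,\Psi(x,\cdot)$$

as a vector in $L^2(dX)$, so that $\langle\psi(x),\psi(x')\rangle=8\pi h\gamma(x,x')$. The $k$-body densities are $\rho_k$, normalized to $N(N-1)\cdots(N-k+1)$, and $\rho=\rho_1$. Quantities referring to more than $N$ atoms of $\Psi$ are zero.

Let us begin with the local bounds. For $M\ge2$ atoms in a cube $\Lambda$ whose side lies between fixed positive limits, and with no boundary condition,

$$\sum_i\int_{\Lambda^M}\Big[|\nabla_iT|^2+\sum_{j\ne i}v_h(x_i-x_j)T^2\Big]\ge c\,hM^2\int_{\Lambda^M}T^2.\tag{9}$$

This is a crude form of the cell method of Ref. [12]. Divide $\Lambda$ into $\lfloor(M/2)^{1/3}\rfloor^3$ equal cells, of side $l$. At least $M/2$ atoms share their cell with another atom.

Suppose first that $l\ge c_0h/2$. Let $x_i$ range over a cell containing another atom, and let $A$ be the part of the cell within $c_0h$ of that atom. Its volume is comparable to $h^3$. If $\bar T$ is the mean of $T$ over the cell, the inequality $\|T-\bar T\|_6\le C\|\nabla_iT\|_2$ gives

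$$h\bar T^2\le Ch^{-2}\int_AT^2+C\int|\nabla_iT|^2 .$$

With Poincaré's inequality this yields $hl^{-3}\int T^2\le C\int(|\nabla_iT|^2+v_hT^2)$ on the cell. Since $l^{-3}\ge cM$, summing over $i$ proves (9).

If instead $l<c_0h/2$, take the coarsest subdivision into equal cells of side at most $c_0h/2$. It has at most $\min(M/2,Ch^{-3})$ cells. At least $ch^3M^2$ pairs therefore share a cell, and each contributes $c_0h^{-2}$. This again gives (9).

Now let $k\le3$, and let $\chi(x_1,\dots,x_k)\ge0$ be smooth and compactly supported. In the identity $Q_N(\chi\Psi,\Psi)=0$ we bound the energy of the other $N-k$ atoms by (8), as in Ref. [13]. Discarding nonnegative terms gives

$$\int\chi\Big[|\nabla_1\Psi|^2+\sum_{j>1}v_h(x_1-x_j)\Psi^2\Big]\le\int\Big(\tfrac12\Delta\chi+C\chi\Big)\Psi^2 .\tag{10}$$

Let $N_t$ count the atoms in the cube of side $t$ centered at the origin. For $L\le t<t'\le2L$, take $k=3$ and let $\chi$ be a product of three cutoffs equal to 1 on the smaller cube and supported in the larger. Use the symmetry of $\Psi$, and apply (9) to the atoms in the smaller cube. The result is

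$$c\,h\,\big\langle N_t^2(N_t-1)(N_t-2)\,1_{N_t\ge3}\big\rangle\le C(t'-t)^{-2}\langle N_{t'}^3\rangle .$$

By the inequalities of Hölder and Young, $y(t)=h^4\langle N_t^4\rangle$ then obeys

$$y(t)\le C(t'-t)^{-2}y(t')^{3/4}+C\le2^{-9}y(t')+C(t'-t)^{-8}.$$

Since $y(2L)$ is finite, iteration along $t_i=(2-2^{-i})L$ gives $y(L)\le C$, whatever the gas does outside the cube.

Equation (10) also states that $\Delta\rho_k\ge-C\rho_k$ locally. Thus $\rho_ke^{\sqrt Cz}$, with $z$ an extra variable, is subharmonic, and the mean value inequality bounds $\rho_k$ by its local integral. Using (10) once more for $k=1,2$, we obtain on every ball

$$\rho_k\le Ch^{-k}\ \ (k\le3),\qquad\int_B\|\nabla\psi\|^2dx\le C,\qquad h\sum_j\int_{x,x_j\in B}|\nabla_j\psi|^2dx\,dX\le C.\tag{11}$$

To add or remove an atom we must also create or erase its short-range correlations, which we do with a Jastrow factor in the spirit of Dyson [14]. Let $G_\ell$ be a fixed smooth radial probability density, rescaled to have support in $|x|\le\ell$. Set

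$$b=h^{1/4},\qquad\kappa=G_{b/2}*G_{b/2},\qquad\lambda=8\pi h\kappa,$$
$$\tilde f=1-h\,\kappa*|x|^{-1},\qquad f(x)=f_0(x/h)/\tilde f(x).$$

The function $f_0$ is nonnegative, radially nondecreasing, and equal to $1-1/|x|$ beyond the range of $v$. It satisfies $|\nabla f_0|\le|x|^{-2}$ and $\int(2|\nabla f_0|^2+vf_0^2)=8\pi$. Newton's theorem shows that, for small $h$, one has $0\le f\le1$ everywhere and $f=1$ for $|x|\ge b$. Moreover $\tilde f=1+O(h/b)$ and $|\nabla\tilde f|\le Ch/b^2$. Outside the core, direct differentiation gives

$$(-2\Delta+v_h)f=\lambda+\nu,\qquad\nu=\lambda\,(f/\tilde f-1)+4\nabla f\cdot\nabla\tilde f/\tilde f .\tag{12}$$

From $1-f\le h/|x|$, $|\nabla f|\le Ch/|x|^2$ and the estimates on $\tilde f$ we find

$$\int\big(1-f+|\nabla f|+|\nu|\big)\le Chb,$$
$$\int|\nabla f|^2=8\pi h\big[\tfrac s2+o(1)\big],\qquad\int v_hf^2=8\pi h\,[1-s+o(1)].\tag{13}$$

In particular $U=2|\nabla f|^2+v_hf^2$ has integral $8\pi h[1+o(1)]$.

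Let a subscript $j$ on a function mean that it is evaluated at $x-x_j$, and write $v_j=v_h(x-x_j)$. We define

$$J(x,X)=\prod_jf_j,\qquad n(x,X)=\sum_j\lambda_j,$$
$$w(x,X)=\sum_j\big(1-f+|\nabla f|+|\nu|\big)_j+\sum_{i\ne j}\Big[(\lambda+U)_j(1-f)_i+|\nabla f|_i|\nabla f|_j\Big].$$

These act on $L^2(dX)$ as multiplication operators $J(x)$, $n(x)$ and $w(x)$. The inequality $1-\prod f_i\le\sum(1-f_i)$ and (12) give, outside the cores,

$$\begin{gathered}
1-J,\ \ |\nabla_xJ|,\ \ \sum_j|\nabla_jJ|\ \le\ w,\\
|\nabla_xJ|^2,\ \ \sum_j|\nabla_jJ|^2=\sum_j|\nabla f|_j^2+O(w),\qquad J^2\sum_jv_j=\sum_j(v_hf^2)_j+O(w),\\
\Big(-\Delta_x-\sum_j\Delta_j+\sum_jv_j\Big)J=n+O(w).
\end{gathered}\tag{14}$$

The kernels of the single and double sums in $w$ have integrals $O(hb)$ and $O(h^2b)$. Also $\int\lambda^2\le Ch^2b^{-3}\le Ch$. Hence (11) implies, for $x$ and almost all $x'$ in a bounded set,

$$\|\psi(x')\|+\|n(x)\psi(x')\|\le C,\qquad\langle\psi(x'),w(x)\psi(x')\rangle\le Cb.\tag{15}$$

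In the same way $\langle\Psi,w(x)\Psi\rangle\le Cb$ when the sums run over all $N$ atoms.

Let us now remove an atom from a smooth compactly supported orbital $g$, forming

$$\Phi_g=\int g(x)J(x)\psi(x)\,dx .$$

By (14) and (15), $\|\Phi_g-\int g\psi\|\le Cb^{1/2}$. We call a function $\Theta(X)$ in the form domain *tame* if, for some ball $B$ and every ball $B'$,

$$\Theta(X)^2\le C\int_B\psi(x',X)^2dx',\qquad h\sum_j\int_{x_j\in B'}|\nabla_j\Theta|^2dX\le C.\tag{16}$$

The first condition transfers the bounds (15) to $\Theta$.

The function $\Phi_g$ is tame. The part of $\nabla_j\Phi_g$ containing $\nabla_j\psi$ is controlled by (11). The other part obeys $|\int g\psi\nabla_jJ\,dx|^2\le Chb\int_B|\nabla f|_j\psi^2dx$ and is controlled by (15). The function $J(x)^2\Phi_g$ is also tame, uniformly for bounded $x$, since $\langle\Phi_g,\sum_j|\nabla f|_j^2\Phi_g\rangle\le C$ by (11) and (13).

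For tame $\Theta$ we claim that

$$Q_{N-1}(\Theta,\Phi_g)=-\int\big\langle\Theta,\,[-\Delta g+(W+n)g]\,\psi\big\rangle\,dx+O(b).\tag{17}$$

To see this, subtract $Q_{N-1}(\Theta,\Phi_g)$ from $Q_N(gJ\Theta,\psi)=0$. The potentials involving only $X$ cancel. The terms with $\nabla_j$ leave $g\nabla_jJ\cdot[\nabla_j(\Theta\psi)-2\psi\nabla_j\Theta]$. We integrate by parts, with no boundary terms because $\psi$ vanishes on the cores, and obtain

$$\begin{aligned}
-Q_{N-1}(\Theta,\Phi_g)={}&\iint\Theta\psi\Big[(-\Delta g+Wg)J-2\nabla g\cdot\nabla_xJ+g\Big(-\Delta_x-\sum_j\Delta_j+\sum_jv_j\Big)J\Big]\\
&-2\iint g\psi\sum_j\nabla_jJ\cdot\nabla_j\Theta .
\end{aligned}$$

By (14) and (15), the first line equals the integral in (17) up to $O(b)$. By the Schwarz inequality, the second line is at most

$$C\Big(\int_B\langle\psi,w\psi\rangle\,dx\Big)^{1/2}\Big(\|\nabla f\|_1\sum_j\int_{x_j\in B'}|\nabla_j\Theta|^2\Big)^{1/2}\le Cb .$$

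This proves (17).

We can now pass to the limit. Along a subsequence, $\langle\int g\psi,\int g'\psi\rangle$ converges for all compactly supported $g,g'\in L^2$. The limit is a nonnegative form, so it equals $\langle u[g],u[g']\rangle$ for a linear map $u[\cdot]$ into some real Hilbert space. If $g_k\in C_c^\infty(B)$ is an orthonormal basis of $L^2(B)$, Fatou's lemma and (11) give

$$\sum_k\big(\|u[g_k]\|^2+\|u[\nabla g_k]\|^2\big)<\infty .$$

Therefore $u[g]=\int gu$ for a vector-valued function $u\in H^1_{loc}$.

Write $Y_\ell=G_\ell*Y$ for any function $Y$, with $\ell\le1$, and let $\eta$ be smooth and compactly supported. From (11),

$$\int_B\|\psi_\ell-\psi\|^2\le C\ell^2,\qquad\int\eta^2\langle\psi_\ell,Y_\ell\rangle=\int\eta^2\langle\psi,Y\rangle+O(\ell),\tag{18}$$

whenever $\|Y(x)\|$ is locally bounded uniformly in $h$. The same holds for translates of $\psi$. In what follows, $O(\ell)$ is uniform in $h$, while $o(1)$ refers to $h\to0$ at fixed $\ell$. We always let $h\to0$ first.

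At fixed $\ell$, the scalar products of $\psi_\ell$ and its derivatives converge boundedly to those of $u_\ell$. By (18), $\langle\psi(x),\psi(x+\tau)\rangle$ then converges to $\langle u(x),u(x+\tau)\rangle$ in $L^1_{loc}$ for each $\tau$. In particular $r_h=\|\psi\|^2$ tends to $r=\|u\|^2$ in $L^1_{loc}$, and also in $L^2_{loc}$ since it is locally bounded. Passing to a further subsequence, we may assume that the locally bounded functions

$$p_h(x)=\langle\psi(x),n(x)\psi(x)\rangle=(8\pi h)^2\int\kappa(x-x')\rho_2(x,x')\,dx'$$

have a weak limit $p$.

The first inequality comes from adding an atom, as in the bound on the chemical potential in Ref. [6]. Take $T=g(x)J(x,X)\Psi(X)$, where $X$ now contains $N$ positions. The Schrödinger equation for $\Psi$ and (14) give

$$\begin{aligned}
Q_{N+1}(T,T)&=\iint\Psi^2\Big[|\nabla_x(gJ)|^2+g^2\Big(WJ^2+\sum_j\big(|\nabla_jJ|^2+v_jJ^2\big)\Big)\Big]\\
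&=\int\big[|\nabla g|^2+(W+U*\rho)g^2\big]+O(b).
\end{aligned}$$

Using (8) and (13), we find in the limit

$$\int\big[|\nabla g|^2+(\xi+r)g^2\big]\ge0 .\tag{19}$$

The second inequality comes from removing an atom. Put $g=G_\ell(z-\cdot)$ and $\Theta=\Phi_g$ in (17), and use (8). Locally uniformly in $z$,

$$\big\langle\psi_\ell,\,-\Delta\psi_\ell+[(W+n)\psi]_\ell\big\rangle(z)\le o(1).$$

Multiply by $\eta^2(z)$, integrate and use (18). Letting $h\to0$ and then $\ell\to0$ gives

$$\int\big[\|\nabla(\eta u)\|^2+\eta^2(\xi r+p)\big]\le\int|\nabla\eta|^2r .\tag{20}$$

Moreover $p\ge r^2$. Indeed, the variance of $\sum_iA(x_i)$ is nonnegative, so

$$\iint A(x)A(x')\rho_2(x,x')\ge\Big(\int A\rho\Big)^2-\int A^2\rho .\tag{21}$$

Take $A_z(x)=\eta(x)G_{b/2}(z-x)$ and integrate over $z$. The kernel on the left becomes $\eta(x)\eta(x')\kappa(x-x')$, and $\eta(x)\eta(x')$ can be replaced by $\eta^2(x)$ with an error $O(b)$ after multiplication by $(8\pi h)^2$. The last term then contributes $O(hb^{-3})=O(b)$. Hence $\int\eta^2p_h\ge\int[G_{b/2}*(\eta r_h)]^2-O(b)$, and the claim follows.

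The third inequality comes from removing an atom and putting it back. For a smooth compactly supported kernel $K$, let

$$Z(x)=\Phi_{K(x-\cdot)},\qquad Y=K*\psi .$$

Both $Z$ and its $x$ derivatives are tame, and they differ in norm from $Y$ and its derivatives by $O(b^{1/2})$. For the $N$-body function $\eta JZ$ we have exactly

$$Q_N(\eta JZ,\eta JZ)=\int dx\Big\{\|\nabla_x(\eta JZ)\|^2+\eta^2\Big\langle Z,\Big[WJ^2+\sum_j\big(|\nabla_jJ|^2+v_jJ^2\big)\Big]Z\Big\rangle+\eta^2Q_{N-1}(J^2Z,Z)\Big\}.$$

Let $m\ge0$ be supported in $|x|\le b$, with integral $8\pi h[\beta+o(1)]$. Since $|\nabla_x(\eta^2Z^2)|\le C\int_B\psi(x',X)^2dx'$, we may evaluate $\eta^2Z^2$ at $x=x_j$ in the $j$th term of $\int\eta^2\langle Z,\sum_jm_jZ\rangle\,dx$. By (11) the total error is $O(b)$. After this replacement only $\int m$ matters, and comparison with $m=\lambda$ shows that the expression equals $\beta\int\eta^2\langle Y,nY\rangle+o(1)$. With (13) and (14), this gives

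$$\begin{aligned}
\int\|\nabla_x(\eta JZ)\|^2&=\int\|\nabla(\eta Y)\|^2+\frac s2\int\eta^2\langle Y,nY\rangle+o(1),\\
\int\eta^2\Big\langle JZ,\sum_jv_jJZ\Big\rangle&=(1-s)\int\eta^2\langle Y,nY\rangle+o(1).
\end{aligned}\tag{22}$$

The terms $|\nabla_jJ|^2$ supply another $s/2$, so the three coefficients add up to 1. By (17),

$$Q_{N-1}(J^2Z,Z)=-\big\langle Y,\,-\Delta Y+K*[(W+n)\psi]\big\rangle+o(1).$$

Collecting terms and integrating by parts, we arrive at

$$Q_N(\eta JZ,\eta JZ)=\int|\nabla\eta|^2\|Y\|^2+\int\eta^2\big\langle Y,\,(W+n)Y-K*[(W+n)\psi]\big\rangle+o(1).\tag{23}$$

Let $\tau$ be a fixed vector parallel to the boundary, and write $\delta g(x)=g(x+\tau)-g(x)$. By (4), $\delta W\to0$ locally uniformly. Choose $K=\delta G_\ell$, so that $Y=\delta\psi_\ell$. The left side of (23) is nonnegative. By (15) and (18) the smoothing can be removed at a cost $O(\ell)$. Since $n\,\delta\psi-\delta(n\psi)=-\delta n\,\psi(x+\tau)$, we get

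$$\int\eta^2\langle\delta\psi,\ \delta n\;\psi(x+\tau)\rangle\le\int|\nabla\eta|^2\|\delta\psi\|^2+O(\ell)+o(1).$$

Using $-\tau$ and $\eta(\cdot-\tau)$ instead gives the same inequality with $\psi(x)$ in place of $\psi(x+\tau)$. The sum of the two left sides is

$$\iint\eta^2\,\delta n\;\delta(\psi^2)\,dX\,dx=(8\pi h)^2\iint\eta^2(x)\,\kappa(x-x')\,\delta_x\delta_{x'}\rho_2(x,x') .$$

Again replace $\eta^2(x)$ by $\eta(x)\eta(x')$, and apply (21) to $A_z(\cdot-\tau)-A_z$. The sum is then at least $\int[G_{b/2}*(\eta\,\delta r_h)]^2-O(b)$. In the limit,

$$\int\eta^2(\delta r)^2\le2\int|\nabla\eta|^2\|\delta u\|^2 .\tag{24}$$

By density, (19), (20) and (24) hold for all compactly supported Lipschitz test functions.

Let us show that these inequalities determine the limit. We divide by the known solution $\phi$, as in Ref. [15], and use logarithmic cutoffs, as in symmetry proofs for stable solutions of elliptic equations [16]. By (2), every compactly supported $Y\in H^1$ satisfies

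$$\int\big[\|\nabla Y\|^2+(\xi+\phi^2)\|Y\|^2\big]=\int\phi^2\|\nabla(Y/\phi)\|^2 .$$

Thus (20), and (19) with $g=\eta\phi$, become

$$\int\big[\phi^2\|\nabla(\eta u/\phi)\|^2+\eta^2(p-\phi^2r)\big]\le\int|\nabla\eta|^2r,\tag{25}$$

$$\int\eta^2\phi^2(\phi^2-r)\le\int\phi^2|\nabla\eta|^2 .$$

Add them and use $p\ge r^2$. Take $\eta=\zeta^2$ with $0\le\zeta\le1$, for which

$$|\nabla\eta|^2(r+\phi^2)\le8\phi^2|\nabla\zeta|^2+\tfrac12\zeta^4(r-\phi^2)^2+8|\nabla\zeta|^4 .$$

The result is

$$\int\Big[\phi^2\|\nabla(\zeta^2u/\phi)\|^2+\tfrac12\zeta^4(r-\phi^2)^2\Big]\le8\int\big(\phi^2|\nabla\zeta|^2+|\nabla\zeta|^4\big).\tag{26}$$

Now $\phi$ depends only on $\xi$, and $\phi^2\le C(1+|\xi|)$. A cutoff at radius $L\ge1$ in (26) therefore gives $\int_{|x|<L}\|\nabla_\perp u\|^2\le CL^2$, with $C$ independent of $L$. Hence $\int_{|x|<L}\|\delta u\|^2\le C_\tau L^2$.

In (24) take $\eta=1$ for $|x|\le L$, $\eta=2-\log|x|/\log L$ for $L\le|x|\le L^2$, and $\eta=0$ beyond. Each of the $O(\log L)$ dyadic shells contributes $O(\log^{-2}L)$ to the right side. Letting $L\to\infty$ gives $\delta r=0$ for every $\tau$, so $r$ depends only on $\xi$.

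Next put $\zeta=\alpha(\xi)\zeta_0(x_\perp/L)$ in (26), with $\zeta_0$ a fixed cutoff. Dividing by $L^2$ and letting $L\to\infty$, we obtain

$$\int\alpha^4(r-\phi^2)^2d\xi\le C\int\big(\phi^2\alpha'^2+\alpha'^4\big)\,d\xi .$$

If $\alpha$ is the logarithmic cutoff between $|\xi|=S$ and $|\xi|=S^2$, the right side is $O(1/\log S)$. Therefore $r=\phi^2$.

Finally, $\sigma=u/\phi$ is now a unit vector, so $\|\nabla(\eta\sigma)\|^2=|\nabla\eta|^2+\eta^2\|\nabla\sigma\|^2$. Equation (25) reduces to

$$\int\eta^2\big[\phi^2\|\nabla\sigma\|^2+p-\phi^4\big]\le0 .$$

Since $p\ge\phi^4$, the vector $\sigma$ is constant and $p=\phi^4$. These limits do not depend on the subsequence. The positive operators $8\pi h\,1_B\gamma1_B$ thus converge weakly to $1_B|\phi\rangle\langle\phi|1_B$, and their traces converge to its trace. For positive operators this implies convergence in trace norm [17], which proves (6).

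To prove (7), choose $K=G_\ell$ and set $T=\eta(\psi-JZ)$. By (15) and (18), $\|T\|=O(\ell)+o(1)$. Equations (18) and (23) give

$$Q_N(\eta JZ,\eta JZ)=\int|\nabla\eta|^2r_h+O(\ell)+o(1).$$

On the other hand, the Schrödinger equation gives $Q_N(\eta\psi,\eta\psi)=\int|\nabla\eta|^2r_h$ and

$$Q_N(\eta\psi,T)=-\int\langle2\nabla\eta\cdot\nabla\psi+\psi\Delta\eta,\ T\rangle=O(\ell)+o(1).$$

Since $\eta JZ=\eta\psi-T$, it follows that $Q_N(T,T)=O(\ell)+o(1)$. Applying (8) to the $N-1$ other atoms, we conclude that

$$\int\Big[\|\nabla_xT\|^2+\Big\langle T,\sum_jv_jT\Big\rangle\Big]\le Q_N(T,T)+C\|T\|^2=O(\ell)+o(1).$$

So $\eta JZ$ can be replaced by $\eta\psi$ on the left sides of (22), with errors that vanish as $h\to0$ and then $\ell\to0$. On the right sides we use $u=\phi\sigma$ and $p=\phi^4$. This gives

$$\int\|\nabla(\eta\psi)\|^2\to\int\Big[|\nabla(\eta\phi)|^2+\frac s2\eta^2\phi^4\Big],\qquad\int\eta^2\Big\langle\psi,\sum_jv_j\psi\Big\rangle\to(1-s)\int\eta^2\phi^4 .$$

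Because $\int\|\nabla(\eta\psi)\|^2=\int(\eta^2\|\nabla\psi\|^2-r_h\,\eta\Delta\eta)$ and $r_h\to\phi^2$, these are the two limits (7) tested against $\eta^2$. The densities are nonnegative, so this suffices.

Let us apply these results to an isotropic harmonic trap with oscillator length $a_{HO}$. The radius $R$ is defined by $V_{ext}(R)=\mu$, with $\mu$ the chemical potential of the many-body system. Then

$$d=\Big(\frac{a_{HO}^4}{2R}\Big)^{1/3},\qquad W=\xi+\frac{d}{2R}|x|^2,\qquad\Big(\frac ad\Big)^2=\frac{4m\mu a^2}{\hbar^2}\,\frac dR .\tag{27}$$

Condition (4) is simply $a\ll d\ll R$. The combination $m\mu a^2/\hbar^2$, which is $4\pi$ times the central gas parameter when the gas is dilute, need not be small. One may fix any $\mu>0$ and the interaction, for instance hard spheres of a given diameter, and let $R\to\infty$. The same is true of any confining trap $V_{ext}(\mathbf r)=V_1(\mathbf r/R)$, at every boundary point where $V_1$ is differentiable with nonzero gradient. No symmetry is needed.

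We turn finally to the kinetic energy of the layer down to a depth $Dd$. All integrals below run over $\xi>-D$. Equation (2) shows that $\mathcal H=\phi'^2-\xi\phi^2-\phi^4/2$ obeys $\mathcal H'=-\phi^2$. Integration by parts then gives

$$\int\xi\phi^2=\int\mathcal H-D\,\mathcal H(-D),\qquad\int\big(\phi'^2+\xi\phi^2+\phi^4\big)=-\phi\phi'(-D).\tag{28}$$

Since $\phi/\sqrt2$ is the Hastings-McLeod function, $\int\mathcal H=-2\log F_2(-D)$, where $F_2$ is the Tracy-Widom distribution [18]. Its left tail is known [19]:

$$\int\mathcal H=\frac{D^3}6+\frac14\log D-2\chi_0+o(1),\qquad\chi_0=\frac{\log2}{24}+\zeta_R'(-1),$$

with $\zeta_R$ the Riemann zeta function. The differentiable expansion $\phi(-D)=\sqrt D\,[1-1/(8D^3)+O(D^{-6})]$ gives

$$\mathcal H(-D)=\frac{D^2}2+\frac1{4D}+O(D^{-4}),\qquad\phi\phi'(-D)\to-\frac12 .$$

Solving (28) together with the definition of $\mathcal H$, we find

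$$\int\phi'^2=\frac14\log D+\frac1{12}-2\chi_0+o(1),\qquad\int\phi^4=\frac{D^3}3-\frac12\log D+\frac23+4\chi_0+o(1).\tag{29}$$

The first integral is the one computed in Ref. [1]. The constant given there as $0.176$ is $1/12-(\log2)/3-2\zeta_R'(-1)\simeq0.183$.

Consider a column normal to the boundary, with cross section $\mathcal A$ a fixed multiple of $d^2$, extending over $-D<\xi<D'$. We take the limit (4), then $D'\to\infty$, and then $D$ large. By (7) and (29), the many-body kinetic energy in the column, in physical units, is

$$\frac{E_{kin}}{\mathcal A}=\frac{F}{8\pi a}\Big[\frac s6D^3+\frac{1-s}4\log D+\frac1{12}+\frac s3-2(1-s)\chi_0+o(1)\Big].\tag{30}$$

The GP expression corresponds to $s=0$, the limit of soft interactions. For hard spheres $s=1$, the logarithm cancels, and the bracket is $D^3/6+5/12+o(1)$. In the total energy, including the trap potential and $-\mu N$, the parameter $s$ drops out. The corresponding bracket is

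$$-\frac{D^3}6+\frac14\log D+\frac16-2\chi_0+o(1),$$

so the logarithm of Ref. [1] survives in the total energy for every interaction in our class.

In conclusion, the boundary profile obtained in mean-field theory is an exact limiting property of the many-body ground state when $a/d\to0$, irrespective of the density inside the cloud. The layer is completely condensed, and its kinetic and interaction energies are given by (7). The proof gives no rate of convergence and concerns bounded regions on the scale $d$. It covers grand canonical ground states at every $\mu$, and a prescribed number of atoms whenever (5) holds.

---

[1] F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

[2] S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980).

[3] E. Lundh, C. J. Pethick, and H. Smith, Phys. Rev. A **55**, 2126 (1997); A. L. Fetter and D. L. Feder, Phys. Rev. A **58**, 3185 (1998). For a recent analysis of the GP equation in a linear trap see K. Kanada and T. Misumi, arXiv:2612.40466.

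[4] C. Gallo and D. Pelinovsky, arXiv:0911.3913; C. Gallo, arXiv:1205.2975.

[5] G. Karali and C. Sourdis, Arch. Ration. Mech. Anal. **217**, 439 (2015).

[6] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[7] E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002).

[8] E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. **224**, 17 (2001); R. Seiringer, arXiv:math-ph/0010006.

[9] C. Brennecke, M. Brooks, C. Caraci, and J. Oldenburg, arXiv:2401.00784; L. Junge, arXiv:2603.20776. A positive condensate fraction in the thermodynamic limit is obtained in the preprint by OpenAI, *Ground-state condensation in the dilute hard-sphere gas* (2026), github.com/openai/math. None of these results is used here.

[10] A. Griffin and S. Stringari, Phys. Rev. Lett. **76**, 259 (1996).

[11] A. Yu. Cherny and A. A. Shanenko, arXiv:cond-mat/0105339.

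[12] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[13] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).

[14] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[15] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[16] H. Berestycki, L. Caffarelli, and L. Nirenberg, Ann. Scuola Norm. Sup. Pisa **25**, 69 (1997). Inequality (24) is a many-body version of testing a positivity condition with a derivative of the solution. For that idea in the vector-valued setting see M. Karpukhin and D. Stern, Invent. Math. **236**, 713 (2024).

[17] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Theorem 2.20.

[18] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994).

[19] P. Deift, A. Its, and I. Krasovsky, Commun. Math. Phys. **278**, 643 (2008).
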